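\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\mP}{\mathcal{P}}

\title{Highly linked tournaments without a minimum degree condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every strongly $(4k+C)$-connected tournament is $k$-linked, where $C$ is an absolute constant, and that every strongly $5k$-connected tournament is $k$-linked. Thus the minimum out-degree hypothesis in a theorem of Gir\~ao and Snyder can be traded for an additive constant in the connectivity. The best previous bound without a degree hypothesis was $22k$. Our results hold for all semicomplete digraphs, and in that class the coefficient $4$ cannot be lowered below $3$. The main ingredient is a theorem on linking prescribed sets of vertices.
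\end{abstract}

\section{Introduction}

A graph or digraph is \emph{$k$-linked} if, whenever $x_1,\dots,x_k,y_1,\dots,y_k$ are distinct vertices, it contains disjoint paths $P_1,\dots,P_k$ with $P_i$ running from $x_i$ to $y_i$. Menger's theorem supplies $k$ disjoint paths in a $k$-connected graph, but gives no control over which ends are paired. For undirected graphs this control costs only a constant factor: Bollob\'as and Thomason~\cite{BT} proved that connectivity $22k$ forces $k$-linkedness, and Thomas and Wollan~\cite{TW} lowered this to $10k$.

For digraphs, paths are directed and `connected' will mean strongly connected. Here no amount of connectivity forces even $2$-linkedness~\cite{Th91}. Tournaments behave better, as Thomassen~\cite{Th84} discovered. His bound on the required connectivity was factorial in $k$. It was reduced to $O(k\log k)$ by K\"uhn, Lapinskas, Osthus and Patel~\cite{KLOP}, to $452k$ by Pokrovskiy~\cite{Pok}, and to $40k-31$ by Meng, Rolek, Wang and Yu~\cite{MRWY}.

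Much smaller constants are known under a degree hypothesis. Working towards a conjecture from~\cite{Pok}, Gir\~ao and Snyder~\cite{GS} proved that a $4k$-connected tournament is $k$-linked if its minimum out-degree is large enough in terms of $k$. Gir\~ao, Popielarz and Snyder~\cite{GPS} replaced $4k$ by $2k+1$, and also constructed $(2.5k-1)$-connected tournaments which are not $k$-linked. Zhou and Yan showed that $2k+1$ cannot be replaced by $2k$ in general~\cite{ZY1}, and that at connectivity $2k+1$ minimum out-degree $7k^2+36k$ suffices, which is optimal up to a constant factor~\cite{ZY2}. Linear degree conditions were studied by Bang-Jensen and Johansen~\cite{BJJ} and by Zhou, Bang-Jensen and Yan~\cite{ZBY}. The latter authors proved that connectivity $3k$ and minimum out-degree $22k$ suffice, even in \emph{semicomplete} digraphs, that is, digraphs with at least one edge between every two vertices. In particular connectivity $22k$ suffices, and to our knowledge this is the best known bound with no further hypothesis.

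Our main result removes the degree hypothesis from the theorem of Gir\~ao and Snyder, at the cost of an additive constant.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following hold for every positive integer $k$.
\begin{enumerate}
\item[(a)] Every $5k$-connected semicomplete digraph is $k$-linked.
\item[(b)] Every $(4k+C)$-connected semicomplete digraph is $k$-linked.
\end{enumerate}
In particular, both statements hold for tournaments.
\end{thm}

The constant $C$ given by the proof is very large. We do not determine the optimal coefficient of $k$. For tournaments it lies between $2.5$ and $4$, and for semicomplete digraphs it lies between $3$ and $4$ (see Proposition~\ref{prop:lower}).

Part (a) has a short proof. Part (b) rests on the following theorem, in which the ends of the paths may be chosen from prescribed sets. These sets may overlap arbitrarily.

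\begin{thm}\label{thm:sets}
There is a $k_0$ such that the following holds for all $k\ge k_0$. Let $D$ be a $(5k/2)$-connected semicomplete digraph, and let $A_1,\dots,A_k,B_1,\dots,B_k$ be sets of at least $2k$ vertices each. Then $D$ contains disjoint paths $P_1,\dots,P_k$ such that $P_i$ starts in $A_i$ and ends in $B_i$.
\end{thm}

It is easy to find such paths fractionally, by spreading the $i$th path evenly over many disjoint paths from $A_i$ to $B_i$. The difficulty is to round this fractional solution, because paths belonging to different indices may overlap in long stretches. We use semicompleteness to change paths after every edge. This doubles the congestion, but it leaves only correlations between pairs of vertices, and these can be handled by matching theory.

\subsection{Organization and Notation}
Section~\ref{sec:sets} contains the proof of Theorem~\ref{thm:sets}. In Section~\ref{sec:main} we prove a lemma on digraphs without short linking paths and deduce Theorem~\ref{thm:main}; the proof of part (a) is independent of Section~\ref{sec:sets}. Section~\ref{sec:final} gives the lower bound and some questions.

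We write $N^+(v)$, $N^-(v)$, $d^+(v)$ and $d^-(v)$ for neighbourhoods and degrees, and say that $u$ \emph{dominates} $v$ if $uv$ is an edge. Disjoint paths are vertex disjoint, and a single vertex counts as a path. A \emph{separation} of a digraph is a partition $(L,S,R)$ of its vertices such that $L,R\neq\varnothing$ and there is no edge from $L$ to $R$. Its \emph{order} is $|S|$. In a semicomplete digraph, every vertex of $R$ then dominates every vertex of $L$. For real $\kappa$, a digraph is \emph{$\kappa$-connected} if it has more than $\lceil\kappa\rceil$ vertices and no separation of order less than $\kappa$. We use the theorems of Menger and Hall and the Chernoff bound freely. `With high probability' means with probability tending to $1$ as $k\to\infty$.

\section{Proof of Theorem~\ref{thm:sets}}\label{sec:sets}

The proof has three steps. We first reduce to digraphs with $O(k)$ vertices. We then link almost all of the pairs by rounding a fractional solution. Finally, we link the remaining pairs inside a small set of vertices put aside in advance.

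A \emph{degree ordering} of a semicomplete digraph is obtained by fixing a spanning tournament and listing the vertices by non-decreasing out-degree in that tournament. We write $\pos(v)$ for the position of $v$, and call vertices with larger position \emph{higher}. The next lemma says that it is easy to travel downwards. Similar facts appear in the work of Pilipczuk~\cite{Pil} and, for median orders, of Benford and Montgomery~\cite{BM}.

\begin{lem}\label{lem:order}
Fix a degree ordering of a semicomplete digraph $D$. Let $r\ge1$ be an integer and suppose that $\pos(v)-\pos(u)\ge 8r$. Then for every set $F$ of at most $r$ vertices other than $u$ and $v$, there is a path of length at most $3$ from $v$ to $u$ in $D-F$.
\end{lem}

\begin{proof}
We work in the spanning tournament, which has $n$ vertices, say. Suppose there is no such path. Then $L=(\{v\}\cup N^+(v))\setminus F$ and $R=(\{u\}\cup N^-(u))\setminus F$ are disjoint, and every vertex of $R$ dominates every vertex of $L$. Since $d^+(v)+d^-(u)\ge n-1$, fewer than $2r$ vertices lie outside $L\cup R$.

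We have $|L|\le d^+(u)\le d^+(v)<|L|+r$, so more than $8r$ vertices have out-degree in the interval $[|L|,|L|+r)$. Such a vertex in $L$ has fewer than $2r$ in-neighbours in $L$, and such a vertex in $R$ has fewer than $r$ out-neighbours in $R$. A tournament has fewer than $2j$ vertices of in-degree less than $j$, and likewise for out-degree. So there are fewer than $4r+2r+2r$ such vertices in all, a contradiction.
\end{proof}

By applying the lemma repeatedly we obtain the following.
\begin{equation}\label{eq:many}
\parbox{0.85\textwidth}{If $\pos(v)-\pos(u)\ge 8(|F|+2q)$ and $vu$ is not an edge, then there are $q$ internally disjoint paths of length at most $3$ from $v$ to $u$ whose interiors avoid $F$.}
\end{equation}

An \emph{instance} is a semicomplete digraph together with vertex sets $A_1,\dots,A_k,B_1,\dots,B_k$. A \emph{solution} is a family of paths as in Theorem~\ref{thm:sets}. A \emph{$(\kappa,a)$-instance} is one whose digraph is $\kappa$-connected and whose $2k$ sets each have size at least $a$. One instance \emph{reduces} to another if the first has a solution whenever the second does.

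\begin{lem}\label{lem:reduce}
There is a constant $C_0$ such that, for large $k$, every $(5k/2,2k)$-instance reduces to a $(2.49k,1.99k)$-instance with at most $C_0k$ vertices.
\end{lem}

\begin{proof}
Let $D$ be the digraph and put $\kappa=\lceil5k/2\rceil$. We may assume that the sets $A_i$ and $B_i$ have size exactly $2k$. Fix a degree ordering of $D$, and let $U$ and $H$ consist of its $\kappa$ lowest and $\kappa$ highest vertices. We shall twice use the following evident criterion.
\begin{equation}\label{eq:crit}
\parbox{0.85\textwidth}{A digraph with more than $\lambda$ vertices is $\lambda$-connected if it has $\lambda$ disjoint paths from $U$ to $H$ and, after deleting any set $S$ of fewer than $\lambda$ vertices, every remaining vertex can reach all of $U\setminus S$ and can be reached from all of $H\setminus S$.}
\end{equation}

\begin{claim}\label{cl:poly}
We may assume that $D$ has at most $200\kappa^2$ vertices.
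\end{claim}

\begin{proof}
Suppose it has more. Let $U'$ and $H'$ consist of the $9\kappa$ lowest and $9\kappa$ highest vertices. Mark the vertices of $U'$, $H'$ and all the sets $A_i,B_i$. Also mark the out-neighbours of each vertex of $U'$ with out-degree at most $10\kappa$, and the in-neighbours of each vertex of $H'$ with in-degree at most $10\kappa$. At most $18\kappa+4k^2+180\kappa^2<200\kappa^2$ vertices are marked, so some vertex $w$ is not.

Fix $\kappa$ disjoint paths from $U$ to $H$. Form $D'$ by deleting $w$ and, if $w$ lies on one of these paths, adding the edge from its predecessor to its successor. A solution in $D'$ yields one in $D$. It suffices to show that $D'$ is $\kappa$-connected, since we can then repeat the argument.

Let $|S|<\kappa$, and let $L$ be the set of vertices reachable in $D'-S$ from some given vertex. If $L\subseteq U'$, then every vertex of $L$ has out-degree at most $10\kappa$ in $D$, and so does not dominate $w$. Then $S$ separates $L$ from the rest of $D$, which is impossible. Hence $L$ contains a vertex outside $U'$, and Lemma~\ref{lem:order} with $F=S\cup\{w\}$ gives $U\setminus S\subseteq L$. The condition on $H$ is symmetric, so \eqref{eq:crit} applies.
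\end{proof}

Put $\eta=10^{-4}$ and $g=400/\eta^2$. Let $V^-$ and $V^+$ consist of the $g\kappa$ lowest and $g\kappa$ highest vertices, and let $V^0$ be the set of all other vertices. We may assume that $D$ has more than $2g\kappa$ vertices, as otherwise there is nothing to prove. Form a random set $Z$ by including each vertex outside $U\cup H$ independently with probability $\eta$.

\begin{claim}\label{cl:random}
With high probability the following hold.
\begin{enumerate}
\item[(i)] $D-Z$ is $(1-35\eta)\kappa$-connected.
\item[(ii)] For all $v\notin V^-$ and $u\in U$, either $vu$ is an edge or there are $10\kappa$ internally disjoint paths of length at most $3$ from $v$ to $u$ with interiors in $Z$. The same holds from every $h\in H$ to every $v\notin V^+$.
\item[(iii)] Each $A_i$ and each $B_i$ contains at most $\eta\kappa$ vertices of $Z$.
\end{enumerate}
\end{claim}

\begin{proof}
By Claim~\ref{cl:poly} we only have to consider polynomially many events, and each will fail with probability $e^{-\Omega(k)}$ by the Chernoff bound. Part (iii) is immediate. For (ii), apply \eqref{eq:many} with $F=U\cup H$ and $q=20\kappa/\eta^2$. Each of the resulting paths has its interior in $Z$ with probability at least $\eta^2$, independently of the others.

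For (i), consider any two vertices $v,u$ such that $vu$ is not an edge. If $\pos(v)-\pos(u)\ge32\kappa$, then \eqref{eq:many} gives $2\kappa$ internally disjoint paths of length at most $3$ from $v$ to $u$. We require at least $\kappa$ of them to have no interior vertex in $Z$.

If $\pos(v)-\pos(u)<32\kappa$, fix $\kappa$ internally disjoint paths from $v$ to $u$. On each path, let $w^+$ be the first vertex which equals $u$ or is higher than $v$. Let $w^-$ be the last vertex before $w^+$ which equals $v$ or is lower than $u$. Call the subpath from $w^-$ to $w^+$ a \emph{segment}. The interior vertices of a segment are higher than $u$ and lower than $v$, so the $\kappa$ segments contain at most $34\kappa$ vertices in total. We require at most $35\eta\kappa$ of these to lie in $Z$.

With high probability all these requirements are met. Let $(L,S,R)$ be a separation of $D-Z$, let $v$ be the highest vertex of $L$, and let $u$ be the lowest vertex of $R$. In the first case above, $|S|\ge\kappa$. In the second, every segment has $w^-\notin R$ and $w^+\notin L$, so it contains a vertex of $S\cup Z$. These vertices are distinct, whence $|S|\ge(1-35\eta)\kappa$.
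\end{proof}

We now decide which vertices to keep. Consider the following list of at most $3g\kappa$ \emph{requests}: the set $N^+(v)$ for each $v\in V^-$, the set $N^-(v)$ for each $v\in V^+$, and each of the sets $A_i$ and $B_i$. Choose a constant $J$ with $3g(1-\eta)^J\le\eta/4$. Go through the requests in turn, without looking at $Z$. If a request contains at least $J$ unclaimed vertices of $V^0$, then it claims $J$ of them and is called \emph{rich}. Otherwise it claims all its unclaimed vertices in $V^0$. Let $K_0$ consist of $V^-$, $V^+$ and all claimed vertices. Then $|K_0|=O(k)$, and every request which is not rich is contained in $K_0$.

By Markov's inequality, with probability at least $3/4$ at most $\eta\kappa$ rich requests have claimed no vertex of $Z$. Fix a set $Z$ for which this and Claim~\ref{cl:random} hold. Enlarge $Z$ to $Z'$ by adding one claimed vertex for each of these exceptional requests. Every rich request now has its own \emph{private} vertex in $Z'\cap V^0$, and $D-Z'$ is $\lambda$-connected, where $\lambda=\lceil(1-36\eta)\kappa\rceil\ge2.49k$.

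Let $K=K_0\setminus Z'$, and fix $\lambda$ disjoint paths from $U$ to $H$ in $D-Z'$. Define $D_0$ by adding the following edges to $D[K]$:
\begin{itemize}
\item for each of the $\lambda$ paths, an edge from each of its vertices in $K$ to its next vertex in $K$;
\item all edges from $v\in K$ to $U\setminus\{v\}$, whenever $v\notin V^-$ or the request of $v$ is rich;
\item all edges from $H\setminus\{v\}$ to $v\in K$, whenever $v\notin V^+$ or the request of $v$ is rich.
\end{itemize}
Replace $A_i$ by $U$ if it is rich, and by $A_i\setminus Z'$ otherwise. Replace $B_i$ by $H$ if it is rich, and by $B_i\setminus Z'$ otherwise. The new sets lie in $K$ and have size at least $2k-2\eta\kappa\ge1.99k$.

We check that $D_0$ is $\lambda$-connected using \eqref{eq:crit}. Let $|S|<\lambda$, and let $L$ be the set of vertices reachable in $D_0-S$ from some given vertex. If $U\setminus S\not\subseteq L$, then $L\subseteq V^-$ and no vertex of $L$ has a rich request. So all out-neighbours of $L$ in $D-Z'$ lie in $K$, and hence in $L\cup S$. Thus $S$ separates $L$ from $H\setminus S$ in $D-Z'$, a contradiction. The condition on $H$ is symmetric.

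Finally, take a solution of the new instance. Replace the added edges of the first kind by the corresponding subpaths, whose interiors are pairwise disjoint and avoid $K\cup Z'$. It remains to realize the added edges of the other two kinds, and to extend the paths to those sets $A_i$, $B_i$ which are rich. This calls for at most one connection into each vertex of $U$ and at most one out of each vertex of $H$, so for at most $2\kappa$ connections.

Each rich request is involved in at most one connection, and we reserve its private vertex for this purpose. What is left is to join vertices outside $V^-$ to vertices of $U$, and vertices of $H$ to vertices outside $V^+$. Each connection uses at most three vertices of $Z'$, so Claim~\ref{cl:random}(ii) allows us to choose them disjointly, one at a time. This gives a solution of the original instance.
\end{proof}

For the rounding step we use two theorems of Kahn. A \emph{fractional matching} in a hypergraph is a non-negative weighting of its edges with total weight at most $1$ at every vertex.

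\begin{thm}[Kahn~\cite{KahnLP}]\label{thm:kahn1}
For all $r$ and $\delta>0$ there is a $\sigma>0$ with the following property. Suppose a hypergraph with edges of size at most $r$ has a fractional matching of total weight $t$ in which the edges containing any two given distinct vertices have total weight less than $\sigma$. Then it has a matching of size at least $(1-\delta)t$.
\end{thm}

The second theorem is stated here in combination with Edmonds' description of the matching polytope.

\begin{thm}[Kahn~\cite{KahnCI}]\label{thm:kahn2}
For every $\gamma>0$ and all sufficiently large $N$ the following holds. Suppose a loopless multigraph has maximum degree at most $N$, and every odd set $O$ of at least three vertices spans at most $N(|O|-1)/2$ edges. Then its edges can be partitioned into at most $(1+\gamma)N$ matchings.
\end{thm}

The next lemma permits large weights on pairs, provided that these satisfy the constraints of a graph matching. This principle is due to Kahn and Kayll~\cite{KK}, who established it for hypergraph covers. We prove the form that we need.

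\begin{lem}\label{lem:round}
For all $C,\ell\ge1$ and $0<\delta\le1/8$ there is a $\sigma>0$ such that the following holds. Let $V$ be a set of size at most $Ck$. For each $i\in[k]$, let $S_i$ be a random subset of $V$ of size at most $\ell$, together with a partition of $S_i$ into \emph{blocks} of size one or two. For each pair $e\subseteq V$ put $x(e)=\sum_i\Prb(e\text{ is a block of }S_i)$. Suppose that
\begin{enumerate}
\item[(i)] $\sum_i\Prb(v\in S_i)\le0.9$ for every $v\in V$;
\item[(ii)] $\sum_{e\subseteq O}x(e)\le0.95(|O|-1)/2$ for every odd set $O\subseteq V$ with $|O|\ge3$;
\item[(iii)] $\Prb(v\in S_i)\le\sigma$ for all $i$ and $v$, and $\sum_i\Prb(u,v\text{ lie in different blocks of }S_i)\le\sigma$ for all distinct $u,v$.
\end{enumerate}
Then for at least $(1-8\delta)k$ indices $i$ we can choose a possible value of $S_i$, so that the chosen sets are pairwise disjoint.
\end{lem}

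\begin{proof}
An \emph{option} $s$ is an index $i$ together with a possible value of $S_i$ and its partition. Its weight $w(s)$ is the probability of that value. The total weight is $k$.

Let $T=\lceil C/\delta\rceil$. Choose $1/20=\eta_0>\eta_1>\dots>\eta_T=\sigma$, with each term sufficiently small in terms of the previous one and of $C,\ell,\delta$. Since $\sum_ex(e)\le Ck$, there are consecutive terms $\eta>\eta'$ such that the values $x(e)$ lying in $[\eta',\eta)$ sum to at most $\delta k$. Discard all options having such a pair $e$ as a block. This loses weight at most $\delta k$.

Let $G$ be the graph on $V$ whose edges are the pairs with $x(e)\ge\eta$. Its maximum degree is at most $1/\eta$. A \emph{unit} is a vertex or an edge of $G$, and an \emph{object} is a unit or an index. The objects \emph{of an option} are its index, those of its blocks which are edges of $G$, and its remaining vertices. By (iii) and the choice of $\eta'$,
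\begin{equation}\label{eq:codeg}
\text{the options having two given distinct objects have total weight at most }2\eta'.
\end{equation}
The \emph{load} $\mu(\alpha)\le1$ of an object $\alpha$ is the total weight of the undiscarded options having $\alpha$ as an object.

Given a matching $M$ in $G$, call a unit \emph{available} if it is an edge of $M$ or a vertex not covered by $M$. Distinct available units are disjoint.

\begin{claim}\label{cl:matching}
There is a random matching $M$ in $G$ such that each unit $\alpha$ is available with probability $p(\alpha)\ge\max\{(1-\delta)\mu(\alpha),\eta/2\}$. Moreover, $M$ is generated from independent random variables attached to the edges of $G$, and the availability of a unit depends only on the variables within distance $R$ of it, where $R$ depends only on $\eta$ and $\delta$.
\end{claim}

\begin{proof}
Let $N=2^t$ be large in terms of $\eta$. Replace each edge $e$ of $G$ by $\lceil Nx(e)\rceil$ parallel edges. By (i) and (ii), this multigraph satisfies the hypotheses of Theorem~\ref{thm:kahn2} with $0.96N$ in place of $N$. So $G$ has $N$ matchings, possibly empty, such that each edge $e$ lies in a proportion $f(e)=\lceil Nx(e)\rceil/N$ of them.

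We \emph{merge} two matchings $M'$ and $M''$ as follows. Their union consists of paths and cycles. Delete each of its edges independently with probability $\beta$, and then delete every component having more than $b$ edges. In each remaining component, keep either the edges of $M'$ or the edges of $M''$, according to a fair coin attached to the first edge of the component in some fixed order. The result is a matching. An edge of $M'\cup M''$ is deleted with probability at most $\beta+2(1-\beta)^{b/2}$, and we choose $\beta$ and $b$ so that this is at most $\delta/t$. The fate of an edge depends only on what happens within distance $b+1$ of it.

Merge the $N$ matchings in pairs, then merge the results in pairs, and so on. After $t$ rounds we obtain a matching $M$ with the required locality, and
\[
(1-\delta)f(e)\le\Prb(e\in M)\le f(e)\qquad\text{for every edge $e$ of $G$.}
\]
This gives the claim for edges, as $f(e)\ge x(e)\ge\max\{\mu(e),\eta\}$. For a vertex $v$, condition (i) gives $\mu(v)+\sum_{e}x(e)\le0.9$, the sum being over the edges of $G$ at $v$. Hence $p(v)\ge1-\sum_{e}f(e)\ge\mu(v)+0.1-1/(\eta N)\ge\mu(v)+0.05$.
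\end{proof}

Call two units \emph{close} if their distance in $G$ is at most $2R+2$. Each unit is close to at most $Q$ units, including itself, where $Q$ depends only on $\eta$ and $\delta$. There are at most $3Ck/\eta$ objects. So by \eqref{eq:codeg} we lose weight at most $\delta k$ by discarding all options having two distinct close units. We do so; the loads only decrease.

For a unit $\alpha$, let $\xi(\alpha)=1/p(\alpha)$ if $\alpha$ is available and $\xi(\alpha)=0$ otherwise. For an index $\alpha$, let $\xi(\alpha)=p(\alpha)=1$. Writing $\alpha\in s$ if $\alpha$ is an object of $s$, define
\[
w'(s)=w(s)\prod_{\alpha\in s}\xi(\alpha),\qquad
Y_\alpha=\sum_{s\ni\alpha}w(s)\prod_{\alpha'\in s,\ \alpha'\ne\alpha}\xi(\alpha').
\]
In each product the factors are independent and have mean $1$, and the product is at most $\Lambda=(2/\eta)^\ell$. Hence $\mathbb{E}w'(s)=w(s)$ and $\mathbb{E}Y_\alpha=\mu(\alpha)$. The total $w'$-weight of the options having $\alpha$ is $\xi(\alpha)Y_\alpha\le\Lambda$.

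The terms of $Y_\alpha$ belonging to $s$ and $s'$ are independent unless a unit of $s$ is close to a unit of $s'$, both units being different from $\alpha$. For fixed $s$, such options $s'$ have total weight at most $2\ell Q\eta'$, by \eqref{eq:codeg}. Thus $\operatorname{Var}Y_\alpha\le2\ell Q\Lambda^2\eta'$. Call $\alpha$ \emph{bad} if $Y_\alpha>\mu(\alpha)+\delta\eta$. By Chebyshev's inequality, the expected $w'$-weight of the options having a bad object is at most
\[
\frac{3Ck}{\eta}\cdot\Lambda\cdot\frac{2\ell Q\Lambda^2\eta'}{(\delta\eta)^2}\le\delta k.
\]
So we may fix $M$ such that the options with no bad object have total $w'$-weight at least $(1-3\delta)k$.

Regard those of them with positive $w'$-weight as the edges of a hypergraph on the indices and the available units. The weight at a vertex $\alpha$ is at most $(\mu(\alpha)+\delta\eta)/p(\alpha)\le1+4\delta$, and the weight on a pair of vertices is at most $2\Lambda\eta'$. Apply Theorem~\ref{thm:kahn1} to $w'/(1+4\delta)$. We obtain a matching of size at least $(1-\delta)(1-3\delta)k/(1+4\delta)\ge(1-8\delta)k$. Its options have distinct indices, and their sets are disjoint because available units are disjoint.
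\end{proof}

The next lemma is the heart of the proof. It uses the theorem of Gallai and Milgram~\cite{GM}: the vertices of a digraph with independence number $j$ can be partitioned into at most $j$ paths.

\begin{lem}\label{lem:approx}
Let $C\ge1$ and $\delta>0$, and let $k$ be sufficiently large. In every $(2.47k,1.97k)$-instance with at most $Ck$ vertices there are disjoint paths from $A_i$ to $B_i$ for all but at most $\delta k$ indices $i$.
\end{lem}

\begin{proof}
Put $m=\lceil0.48k\rceil$ and $\ell=\lceil1000C\rceil$. The digraph is $5m$-connected, and we may assume that all the sets have size exactly $4m$. Fix $i$ and write $A=A_i$ and $B=B_i$. We describe a random experiment which either fails or produces a path from $A$ to $B$ divided into blocks.

Choose a uniformly random set $A'\subseteq A$ of size $m$. Give capacity $2$ to the vertices of $A'\cup B$ and capacity $1$ to all other vertices. A set of total capacity less than $5m$ contains neither $A$ nor $B$, and deleting it leaves a connected digraph. So Menger's theorem gives a family $\mP$ of $5m$ paths from $A$ to $B$, with repetitions allowed, which respects the capacities. We may assume that each path meets $A$ only in its first vertex and $B$ only in its last. In particular, an interior vertex of one path lies on no other path.

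Let $\mP_r$ consist of the members of $\mP$ with exactly $r$ vertices, and write $Q(j)$ for the $j$th vertex of a path $Q$. Call $r$ \emph{good} if $r\le\ell$ and $|\mP_r|\ge k/(500\ell)$. At most $2Ck/\ell\le k/500$ members of $\mP$ have more than $\ell$ vertices. So at most $k/250$ members lie in classes $\mP_r$ with $r$ not good.

Let $r\ge3$ be good, let $2\le j\le r-1$, and put $t=\lceil|\mP_r|/(2000\ell)\rceil$. Consider a tournament on $\mP_r$ in which $QQ'$ is an edge only if $Q(j)$ dominates $Q'(j)$. This tournament has $t$ edge-disjoint spanning subdigraphs, each of which is a disjoint union of fewer than $2t$ paths. Indeed, after the edges of fewer than $t$ such subdigraphs have been removed, each vertex has at most $2t-2$ non-neighbours, so the Gallai--Milgram theorem gives another. Call these $t$ subdigraphs the \emph{$j$-shifts}.

Now choose $Q_1\in\mP$ uniformly at random, and let $r$ be its number of vertices. If $r$ is not good, we fail. If $r$ is good and $r\le2$, we output $Q_1$ as a single block. Otherwise, for $j=2,\dots,r-1$, we choose a $j$-shift uniformly and independently, and let $Q_j$ be the successor of $Q_{j-1}$ in it, failing if there is none. We then output
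\[
\underbrace{Q_1(1)\,Q_1(2)}\ \ \underbrace{Q_2(2)\,Q_2(3)}\ \ \cdots\ \ \underbrace{Q_{r-1}(r-1)\,Q_{r-1}(r)},
\]
with the blocks indicated. Consecutive vertices are joined by edges and all the vertices are distinct, so this is a path from $A$ to $B$ with at most $2\ell$ vertices.

Condition on $A'$. Since each shift acts injectively, and the $j$-shifts are edge-disjoint, for all $Q,Q'\in\mP$ and $j<j'$ we have
\begin{equation}\label{eq:spread}
\Prb(Q_j=Q)\le\frac1{5m},\qquad \Prb(Q_j=Q,\ Q_{j'}=Q')=O(k^{-2}),
\end{equation}
where implicit constants depend only on $C$. Given a good $r$, each step fails with probability less than $2t/|\mP_r|$, which is at most $1/(500\ell)$ for large $k$. So the total probability of failure is less than $0.01$.

Let $S_i$ be the vertex set of the output, with its blocks, conditioned on success. We verify the hypotheses of Lemma~\ref{lem:round}. Put $\theta=1/(0.99\cdot5m)$, so that $k\theta<0.421$.

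Let $\Gamma$ be the undirected multigraph formed by the edges of the paths of $\mP$. It has maximum degree at most $2$, and by \eqref{eq:spread} each of its edges is output as a block with probability at most $1/(5m)$. The vertices of $A\cap B$ occur only in one-vertex paths, at most twice each. Hence $\Prb(v\in S_i)\le2\theta$ for every $v$, which gives (i) and the first half of (iii).

Two given vertices can lie in different blocks only if $Q_j=Q$ and $Q_{j'}=Q'$ for one of boundedly many choices of $j<j'$, $Q$ and $Q'$. By \eqref{eq:spread}, the sum in the second half of (iii) is therefore $O(1/k)$.

For (ii), let $|O|\ge3$. The set $O$ spans at most $|O|$ edges of $\Gamma$, with equality only if it is a union of components of $\Gamma$ in which all degrees are $2$. In that case $O\cap(A\setminus B)$ is non-empty and contained in $A'$, an event of probability at most $1/4$. So the expected number of edges of $\Gamma$ spanned by $O$ is at most $|O|-3/4\le\frac98(|O|-1)$. Summing over $i$ gives
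\[
\sum_{e\subseteq O}x(e)\le\tfrac98k\theta(|O|-1)\le0.95\,\frac{|O|-1}2.
\]
The result follows from Lemma~\ref{lem:round}, applied with $2\ell$ and $\min\{\delta,1\}/8$ in place of $\ell$ and $\delta$.
\end{proof}

We finish by reserving a random set of vertices for the last few paths. This is the sampling trick used for rainbow matchings by Munh\'a Correia, Pokrovskiy and Sudakov~\cite{CPS}.

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
By Lemma~\ref{lem:reduce}, it suffices to solve a $(2.49k,1.99k)$-instance with at most $C_0k$ vertices, where we may take $C_0$ to be an integer. For each $i$ there are at least $1.99k$ disjoint paths from $A_i$ to $B_i$, and at least $k$ of them have at most $\ell=2C_0$ vertices.

Form a set $Z$ by including each vertex independently with probability $\rho=1/(100C_0)$. With high probability $|Z|\le0.02k$ and, for every $i$, at least $\rho^\ell k/2$ of these short paths lie inside $Z$. Fix such a set $Z$. Deleting it leaves a $(2.47k,1.97k)$-instance. By Lemma~\ref{lem:approx} we can link all but at most $\rho^\ell k/(2\ell)$ of the pairs outside $Z$.

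Link the remaining pairs one at a time by short paths inside $Z$. At every step fewer than $\rho^\ell k/2$ vertices of $Z$ have been used, so a suitable path is still available.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Throughout this section, $D$ is a semicomplete digraph and $X=\{x_1,\dots,x_k\}$ and $Y=\{y_1,\dots,y_k\}$ are disjoint sets of $k$ vertices which we wish to link. Put
\[
W=V(D)\setminus(X\cup Y),\qquad A_i=N^+(x_i)\cap W,\qquad B_i=N^-(y_i)\cap W.
\]
A \emph{link} is a path from some $x_i$ to the corresponding $y_i$ whose interior lies in $W$. If there is a short link, we delete it and use induction. If there is none, then deleting $X\cup Y$ costs less connectivity than one might expect.

\begin{lem}\label{lem:noshort}
Let $D$ be $\kappa$-connected, where $\kappa\ge4k$, and suppose that no link has at most four vertices. Then for every $i$ the sets $A_i$ and $B_i$ are disjoint and have size at least $\kappa-2k+2$. Moreover, $D[W]$ is $(\kappa-3k/2)$-connected.
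\end{lem}

\begin{proof}
The first assertion holds because no link has two or three vertices. It implies that $|W|\ge2(\kappa-2k+2)>\lceil\kappa-3k/2\rceil$.

Let $(L,S,R)$ be a separation of $D[W]$. Put $I=\{i:A_i\cap R\ne\varnothing\}$ and $J=\{i:B_i\cap L\ne\varnothing\}$. Every vertex of $R$ dominates every vertex of $L$, so an index in $I\cap J$ would give a link with four vertices. Hence $I$ and $J$ are disjoint, and one of them has size at most $k/2$. Each of the sets
\[
S\cup Y\cup\{x_i:i\in I\}\qquad\text{and}\qquad S\cup X\cup\{y_i:i\in J\}
\]
meets all paths from $L$ to $R$ in $D$. Therefore $\kappa\le|S|+3k/2$.
\end{proof}

For part (a) we follow the plan of Gir\~ao and Snyder~\cite{GS} in finding disjoint paths from $X$ into a linking structure and from that structure to $Y$. We obtain both families from a single application of Menger's theorem, by giving each vertex of $X\cup Y$ two paths and deciding only afterwards which of the two it uses.

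\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We use induction on $k$, the case $k=1$ being trivial. If some link has at most five vertices, we delete it and apply the induction hypothesis. So suppose there is no such link. By Lemma~\ref{lem:noshort}, $D[W]$ is $(7k/2)$-connected, and $A_i$ and $B_i$ are disjoint sets of size at least $3k+2$.

Choose pairwise disjoint two-element sets $\alpha_i\subseteq A_i$ and $\beta_i\subseteq B_i$ for $i\in[k]$. This is possible by Hall's theorem. Indeed, for $I,J\subseteq[k]$ not both empty, the set $\bigcup_{i\in I}A_i\cup\bigcup_{j\in J}B_j$ has size at least $6k$ if $I\cap J\neq\varnothing$, and at least $3k$ otherwise. In both cases its size is at least $2|I|+2|J|$.

Let $N_0=A_1$. Let $N_1$ and $N_2$ be the sets of vertices at distance $1$ and $2$ from $N_0$ in $D[W]$, and let $N_3$ be the rest of $W$. Then $B_1\subseteq N_3$. Consider the two pairs
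\[
(U,H)=(N_0,\ N_2\cup N_3)\qquad\text{and}\qquad(U,H)=(N_0\cup N_1,\ N_3).
\]
In both, $|U|,|H|\ge3k+2$ and every vertex of $H$ dominates every vertex of $U$. The \emph{cost} of a pair is $|\{i:\alpha_i\not\subseteq U\}|+|\{i:\beta_i\not\subseteq H\}|$.

For each $i$ we have $\alpha_i\subseteq N_0\cup N_1$ or $\beta_i\subseteq N_2\cup N_3$. Otherwise there are $a\in\alpha_i\cap(N_2\cup N_3)$ and $b\in\beta_i\cap(N_0\cup N_1)$. Since $a$ dominates all of $N_0$, it reaches $b$ in at most two steps inside $W$, which gives a link with at most five vertices. It follows that the two costs sum to at most $3k$. Fix a pair $(U,H)$ of cost at most $3k/2$.

A \emph{gadget} for $x_i$ is a subset of $W$ consisting of two \emph{sources} and at most one \emph{helper}, with the following property. For either labelling $s,s'$ of the sources, there are disjoint paths from $x_i$ to $s$ and from $U$ to $s'$, using only $x_i$ and vertices of the gadget. Symmetrically, a gadget for $y_i$ has two \emph{sinks} and at most one helper, and for either labelling $t,t'$ of the sinks it provides disjoint paths from $t$ to $y_i$ and from $t'$ to $H$.

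\begin{claim}\label{cl:gadget}
The vertices of $X\cup Y$ have pairwise disjoint gadgets with at most $3k/2$ helpers in total.
\end{claim}

\begin{proof}
Initially $x_i$ \emph{holds} the vertices of $\alpha_i$, and $y_i$ holds those of $\beta_i$. If $\alpha_i$ meets $H$, then $x_i$ keeps one vertex of $\alpha_i\cap H$ and releases the other vertex of $\alpha_i$. If $\beta_i$ meets $U$, then $y_i$ likewise keeps just one vertex, lying in $U$. We now build the gadgets one at a time. Once its gadget is built, a vertex of $X\cup Y$ holds exactly that gadget. A vertex is \emph{free} if it is not currently held. There are four cases for $x_i$.
\begin{enumerate}
\item If $\alpha_i\subseteq U$, take $\alpha_i$ as the sources, with no helper.
\item If $x_i$ holds a vertex $a\in H$, take $a$ as the helper and two free vertices of $U$ as the sources.
\item Suppose $\alpha_i=\{u,a\}$ with $u\in U$ and $a\notin U\cup H$. Choose a free $u'\in U$. If $a$ dominates $u'$, take sources $u,u'$ and helper $a$. Otherwise take sources $u,a$ and helper $u'$.
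\item Suppose $\alpha_i$ is disjoint from $U\cup H$. Consider three free vertices of $U$. If some $a\in\alpha_i$ dominates two of them, take these two as the sources and $a$ as the helper. Otherwise one of the three dominates both vertices of $\alpha_i$. Take it as the helper and $\alpha_i$ as the sources.
\end{enumerate}
In each case we obtain a gadget. The gadgets for $Y$ are built in the same way, with directions reversed and the roles of $U$ and $H$ exchanged.

At all times each $x_i$ holds at most two vertices of $U$, and each $y_i$ holds at most one. When $x_i$ needs three free vertices it holds none in $U$. As $|U|\ge3k+2$, there are always enough free vertices in $U$, and the same is true of $H$. The number of helpers equals the cost of $(U,H)$.
\end{proof}

After deleting the helpers, $D[W]$ is still $2k$-connected. It therefore contains $2k$ disjoint paths from the $2k$ sources to the $2k$ sinks. Regard a path from a source of $x_i$ to a sink of $y_j$ as an edge $x_iy_j$. This defines a $2$-regular bipartite multigraph between $X$ and $Y$, which splits into two perfect matchings.

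Every gadget meets one path from each matching. So we can use the gadgets to extend the paths of the first matching to paths from $X$ to $H$, and those of the second to paths from $U$ to $Y$, keeping all $2k$ paths disjoint. For each $i$, the path starting at $x_i$ ends in $H$, and the path ending at $y_i$ starts in $U$. The last vertex of the former dominates the first vertex of the latter, so together they form a path from $x_i$ to $y_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $C=k_0$, where $k_0\ge1$ is given by Theorem~\ref{thm:sets}. We use induction on $k$. If $k\le C$, then $4k+C\ge5k$ and part (a) applies. Let $k>C$. If some link has at most four vertices, we delete it and apply the induction hypothesis. Otherwise, Lemma~\ref{lem:noshort} shows that $D[W]$ is $(5k/2)$-connected and that all the sets $A_i$ and $B_i$ have size at least $2k$. By Theorem~\ref{thm:sets}, $D[W]$ contains disjoint paths from $A_i$ to $B_i$ for $i\in[k]$. Adding $x_i$ and $y_i$ to the $i$th path completes the proof.
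\end{proof}

\section{Final remarks and open problems}\label{sec:final}

We have not found the optimal connectivity. The following example shows that, for semicomplete digraphs, Theorem~\ref{thm:main} is asymptotically within a factor of $4/3$ of it. Like the example of Popielarz described in~\cite{GS}, it forces $2k$ vertices to be taken from a set of size $2k-1$.

\begin{prop}\label{prop:lower}
For every $k\ge2$ there is a $(3k-3)$-connected semicomplete digraph which is not $k$-linked.
\end{prop}

\begin{proof}
Let $W=\mathbb{Z}_{2k-1}$. For $i\in[k]$ put $A_i=\{i,\dots,i+k-2\}$ and $B_i=\{i+k-1,\dots,i+2k-3\}$, so that $A_i\cap B_i=\varnothing$. Start with the complete digraph on the $4k-1$ vertices of $X\cup Y\cup W$. For each $i$, delete the edge $x_iy_i$, the edges from $x_i$ to $W\setminus A_i$, and the edges from $W\setminus B_i$ to $y_i$. The result is semicomplete. Every link uses at least two vertices of $W$, so there are no $k$ disjoint links.

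Let $(L,S,R)$ be a separation. Then $L\subseteq X\cup W$ and $R\subseteq Y\cup W$, and at most one of $L$ and $R$ meets $W$. By symmetry we may assume that $L\subseteq X$, say $|L|=j$. Any $j$ of the sets $A_i$ cover at least $k-2+j$ vertices, so $|R\cap W|\le k+1-j$. Also $|R\cap Y|\le1$. Hence $|L|+|R|\le k+2$, and $|S|\ge3k-3$.
\end{proof}

It seems plausible that this example is close to extremal.

\begin{prob}
Is there a constant $C$ such that every $(3k+C)$-connected semicomplete digraph is $k$-linked?
\end{prob}

Our argument loses in two places. Deleting a link with four vertices is charged four units of connectivity, and changing paths after every edge uses two vertices where one might do. Fractionally there is no obstacle at $3k$: in a $3k$-connected digraph each pair $x_i,y_i$ which is not already joined by an edge has $k$ internally disjoint links.

For tournaments, the best lower bound we know is still that of Gir\~ao, Popielarz and Snyder~\cite{GPS}, so the answer may well be different.

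\begin{prob}
Determine the smallest $c$ such that every $(c+o(1))k$-connected tournament is $k$-linked.
\end{prob}

By~\cite{GPS} and Theorem~\ref{thm:main}, we have $5/2\le c\le4$.

\end{document}
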